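\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gpb}{{\bar{\mathfrak{p}}}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}
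\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}

\title{Non-reduced components of nearly ordinary deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that nearly ordinary Galois deformation rings need not be reduced, even generically and after inverting $p$. Over any imaginary quadratic field, and in any odd prime dimension $n$, we find absolutely irreducible $p$-distinguished residual representations whose deformation ring has an irreducible component of the expected dimension which is non-reduced at every point. For $n=3$ we also compute the local rings along an explicit family. Its multiplicity is $2$ when a quadratic form in $p$-adic logarithms of $p$-units does not vanish, which we verify for $\Q(\mu_9)$ and $p=19$.
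\end{abstract}

\maketitle

\section{Introduction}

On the Galois side, Hida families are irreducible components of nearly ordinary deformation rings. For modular forms and for definite unitary groups, these families are generically reduced: classical points are dense, the Hecke operators act semisimply at them \cite{Che}, and, under mild hypotheses, their adjoint Selmer groups vanish \cite{NT}. Without a polarization, a family may have very few classical points \cite{CM}. Its dimension is then predicted by the non-abelian Leopoldt conjecture of Hida \cite{Hid} and Tilouine \cite{Til} (see \cite{BGW} for recent work). The usual way to check this prediction is to find a point whose tangent space has the predicted dimension, as in \cite{CM} and \cite{HT}. Such a point can exist only if the family is generically reduced. The comparison with Hecke algebras in \cite{ACC} says nothing about this, since it holds up to nilpotent elements.

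This paper answers, in the negative, the question whether such families are always generically reduced.

Let $K$ be an imaginary quadratic field, $n$ an odd prime, $L/K$ a cyclic extension of degree $n$, and $s\in G_K$ a lift of a generator of $\Gal(L/K)$. Let $p\neq n$ be an odd prime which splits completely in $L$. Fix decomposition groups $G_\gp,G_\gpb\subset G_L$ at the two primes of $K$ above $p$. Let $E$ be a large enough finite extension of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\mathbb{F}$.

For a character $\chi$ of $G_L$ and $a\in\Z/n\Z$, put $\chi_a(g)=\chi(s^ags^{-a})$. The representation $\rho_\chi=\Ind_L^K\chi$ has a basis $(e_a)$ in which $G_L$ acts on $e_a$ by $\chi_a$. We equip it with the complete flags
\[
\cF_\gp \text{ given by } (e_0,e_1,\dots,e_{n-1}),\qquad
\cF_\gpb \text{ given by } (e_1,\dots,e_{n-1},e_0).
\]

Let $\bar\chi:G_L\to\mathbb{F}^\times$ be a character such that:
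\begin{enumerate}
\item[(H1)] the $\bar\chi_a$ are pairwise distinct on $G_\gp$ and on $G_\gpb$;
\item[(H2)] for some $g_0\in G_{L(\mu_p)}$, the $\bar\chi_a(g_0)$ are pairwise distinct;
\item[(H3)] $\bar\chi_0/\bar\chi_1\neq\bar\chi_1/\bar\chi_2$.
\end{enumerate}
Such characters exist for all $L$ and $p$. Indeed, let $\zeta$ be a root of unity of large prime order. By Grunwald--Wang there is a character of that order, unramified above $p$, with $\bar\chi_a(\Frob_v)=\zeta^{2^a}$ for $0\le a<n$ and $v\in\{\gp,\gpb\}$.

The representation $\bar\rho=\rho_{\bar\chi}$ is absolutely irreducible. Let $S$ be a finite set of primes of $K$ containing $\gp$, $\gpb$ and the primes where $\bar\rho$ ramifies. We write $R_S$ for the universal ring of the deformations of $\bar\rho$ which are unramified outside $S$ and \emph{nearly ordinary}: for $v\mid p$, the group $G_v$ stabilizes a flag lifting $\cF_v$. The predicted Krull dimension of $R_S$ is $n+2$.

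\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. After adding finitely many primes to $S$, the ring $R_S$ has a minimal prime $\gq$ such that:
\begin{enumerate}
\item $R_S/\gq$ is flat over $\Z_p$, has dimension $n+2$, and parametrizes representations induced from $L$;
\item the Artinian local ring $(R_S)_\gq$ has embedding dimension at least $(n-1)^2/4$.
\end{enumerate}
In particular, $R_S[1/p]$ is non-reduced at every point of this component.
\end{theorem}

The characters on the graded pieces of the flags, restricted to inertia, make $R_S$ an algebra over the weight algebra $\Lambda=\cO[[(1+p\Z_p)^{2n}]]$. The module $\Omega_{R_S/\Lambda}\otimes R_S/\gq$ of continuous differentials is the dual of the adjoint Selmer group of the family.

\begin{cor}\label{selmer}
For $\gq$ as in Theorem \ref{main}, this module has rank at least $(n-1)^2/4$ over $R_S/\gq$. It is therefore not torsion.
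\end{cor}

The next theorem gives the exact local structure of a family of minimal level. Suppose that $n=3$, that $L$ is cyclic of degree $6$ over $\Q$, and that $G_\gpb=cG_\gp c^{-1}$ for a complex conjugation $c$. Let $\iota_p:L\hookrightarrow\Q_p$ be the embedding attached to $G_\gp$. Let $\pi\in L$ generate the $m$-th power of the corresponding prime, for some $m\geq1$. With $\log_pp=0$, put
\[
\ell_j=\log_p\iota_p\bigl(s^{-j}(\pi/\bar\pi)\bigr),\qquad j=0,1,2.
\]
Let $\Gamma\simeq\Z_p^4$ be the Galois group of the compositum of the $\Z_p$-extensions of $L$. For a character $\chi:\Gamma\to E^\times$, let $\cR_\chi$ be the universal ring of the deformations of $(\rho_\chi,\cF_\gp,\cF_\gpb)$ to Artinian local $E$-algebras whose restriction to $G_L$ is unramified outside $p$.

\begin{theorem}\label{explicit}
Suppose that
\begin{equation}\label{star}
\ell_1^2+\ell_2^2\neq\ell_0(\ell_1+\ell_2).
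\end{equation}
Then, for every $\chi$ outside the zero set of some non-zero element of $\Z_p[[\Gamma]]$, the $\chi_a$ are pairwise distinct on $G_\gp$ and on $G_\gpb$, the representation $\rho_\chi$ is absolutely irreducible, and
\[
\cR_\chi\simeq E[[t_1,t_2,t_3,t_4,x]]/(x^2).
\]
Condition \eqref{star} holds for $L=\Q(\mu_9)$ and $p=19$.
\end{theorem}

\subsection*{Remark}
Singular points of eigenvarieties were found by Bella\"iche \cite{Bel}, by Breuil, Hellmann and Schraen \cite{BHS}, and by Betina \cite{Bet} in parallel weight one. Those singularities lie in nowhere dense subsets. We know of no earlier example in which a positive-dimensional family is non-reduced everywhere in characteristic zero.

Our components have the dimension predicted by Hida and Tilouine; it is the tangent space form of that prediction which fails. All our statements concern deformation rings. If $R_S[1/p]$ is isomorphic to the corresponding Hecke algebra, then that algebra is non-reduced too, but we do not prove such an isomorphism. Finally, \eqref{star} is a case of the $p$-adic four exponentials conjecture, so it should always hold.

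\medskip

We now describe the proofs. The adjoint of $\rho_\chi$ is a sum of induced representations $W_k$, $k\in\Z/n\Z$. Because both flags follow the cyclic order, the local conditions are too weak on $W_k$ for $0<k<n/2$, and too strong on its dual. This produces extra tangent vectors along the whole induced family (Proposition \ref{excess}). The same kind of decomposition gives an extra tangent vector at weight one forms with real multiplication \cite{CV,BD,Bet}.

The main point is to show that these vectors do not come from a larger family. For Theorem \ref{main} we use Taylor--Wiles primes \cite{TW} which split in $L$. They enlarge the induced family, and they bound the tangent spaces at general points outside it. The bounds are taken at points of characteristic zero, in the manner of \cite{Ki1} and \cite{NT}. For Theorem \ref{explicit} we let $\chi$ tend to the trivial character. In the limit, class field theory turns the deformation problem into one about $3\times3$ matrices, in which the obstruction can be computed.

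\section{Galois deformations}

In this section we bound tangent spaces from below at induced points, and from above at general points.

\subsection{Deformation problems}

Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. The ring $R_S$ exists and is Noetherian, by (H1) and absolute irreducibility \cite{Maz,Til}. A \emph{point} of $R_S$ is an $\cO$-algebra map to $\bar\Q_p$. When we study a given point, we extend scalars so that it has values in $\cO$.

Let $\Gamma_S$ be the Galois group of the maximal abelian pro-$p$ extension of $L$ unramified outside $S$. Leopoldt's conjecture holds for $L$ by \cite{Bru}, so $\Gamma_S$ has rank $n+1$. Inducing the universal deformation $\chi$ of $\bar\chi$ gives a map
\[
R_S\longrightarrow\cO[[\Gamma_S]].
\]
It is surjective. Indeed, its image contains the $\chi_a(g_0)$ by Hensel's lemma, and $\chi(g)$ is the trace of $\rho_\chi(g)$ times a spectral projector of $\rho_\chi(g_0)$.

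We call the irreducible components of $\Spec\cO[[\Gamma_S]]$ the \emph{induced families} of level $S$. Each is flat over $\Z_p$, has dimension $n+2$, has a regular generic fibre, and contains a Zariski dense set of characters of finite order.

Given $\rho$ with its two flags, let $\gb_v\subset\ad\rho$ be the stabilizer of the flag at $v\mid p$. For $M=\cO/\varpi^k$ or $M=E$, put
\[
\rH^1_\ord(G_S,\ad\rho\otimes M)=\ker\Bigl(\rH^1(G_S,\ad\rho\otimes M)\to
\bigoplus_{v\mid p}\rH^1\bigl(G_v,(\ad\rho/\gb_v)\otimes M\bigr)\Bigr).
\]
If $\rho$ comes from a point $R_S\to\cO$ with kernel $\ga$, the standard description of first-order deformations gives
\begin{equation}\label{tangent}
\Hom_\cO(\ga/\ga^2,M)\simeq\rH^1_\ord(G_S,\ad\rho\otimes M).
\end{equation}

\subsection{Tangent spaces at induced points}

\begin{prop}\label{excess}
Let $\chi:G_L\to E^\times$ be of finite order, with $\rho_\chi$ unramified outside $S$. Suppose that the $\chi_a$ are pairwise distinct on $G_\gp$ and on $G_\gpb$. Then
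\[
\dim\rH^1_\ord(G_S,\ad\rho_\chi\otimes E)\geq n+1+(n-1)^2/4.
\]
The classes which do not move the weights form a subspace of dimension at least $(n-1)^2/4$.
\end{prop}

\begin{proof}
We have $\ad\rho_\chi\otimes E=\bigoplus_{k=0}^{n-1}W_k$, where $W_k\simeq\Ind_L^K(\chi_0/\chi_k)$ consists of the matrices supported on the positions $(a,a+k)$. Both $\gb_v$ are compatible with this decomposition, so $\rH^1_\ord$ decomposes as well. Since $W_0\subset\gb_v$, the summand for $k=0$ is $\Hom(\Gamma_S,E)$, of dimension $n+1$.

Let $1\le k\le n-1$. The global Euler characteristic formula gives $\dim\rH^1(G_S,W_k)\geq n$. For each of the two flags, $W_k/(W_k\cap\gb_v)$ is a sum of $k$ non-trivial characters of finite order of $G_v\simeq G_{\Q_p}$, so its $\rH^1$ has dimension $k$. The $k$-th summand therefore has dimension at least $n-2k$. Its classes do not move the weights, because $W_k\cap\gb_v$ has zero diagonal. Finally, $\sum_{0<k<n/2}(n-2k)=(n-1)^2/4$.
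\end{proof}

\begin{cor}\label{rank}
Let $\gq\subset R_S$ be the prime ideal of an induced family. Then $\gq/\gq^2$ and $\Omega_{R_S/\Lambda}\otimes R_S/\gq$ have rank at least $(n-1)^2/4$ over $R_S/\gq$.
\end{cor}

\begin{proof}
The tangent spaces of $(R_S/\gq)[1/p]$ have dimension $n+1$. By \eqref{tangent} and Proposition \ref{excess}, both modules have fibres of dimension at least $(n-1)^2/4$ at every character of finite order. These characters are Zariski dense.
\end{proof}

\subsection{General points}

Let $\cN\subset G_S$ be the subgroup on which $\bar\rho$ and the $p$-adic cyclotomic character are both trivial. We say that a point $\rho$ of $R_S$ is \emph{general} if, over $\bar\Q_p$:
\begin{enumerate}
\item[(a)] $\rho|_\cN$ is irreducible;
\item[(b)] $\rH^0(G_v,\ad\rho(1))=0$ for $v\in S$ prime to $p$, and $\rH^0(G_v,\gb_v^\vee(1))=0$ for $v\mid p$.
\end{enumerate}

\begin{lemma}\label{general}
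An irreducible closed subset $D\subset\Spec R_S$ which strictly contains an induced family contains a general point.
\end{lemma}

\begin{proof}
Consider three open conditions on $D$: condition (b); that $\rho|_\cN$ is not scalar; and that the point lies outside $\Spec\cO[[\Gamma_S]]$.

The first holds at the characters of finite order. The third holds somewhere, because $\dim D>n+2$. For the second, note that the $s$-invariants of $\Gamma_S$ have rank $2<n+1$. So the family contains a $\chi$ for which $\chi_0/\chi_1$ has infinite order. If this ratio were trivial on $\cN$, one of its powers would factor through the cyclotomic $\Z_p$-extension and be $s$-invariant. Since the product of its conjugates is $1$, it would have finite order.

As $D$ is irreducible and $R_S[1/p]$ is Jacobson, some point $\rho\in D$ satisfies all three conditions. Suppose that $\rho|_\cN$ is reducible. Since $n$ is prime and $\rho|_\cN$ is not scalar, Clifford theory shows that $\rho$ is induced from an extension $L'/K$ of degree $n$. Then so is $\bar\rho$, and $\Ind_{L'}^K1$ embeds in $\ad\bar\rho$. Its constituents have dimension less than $n$.

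By (H3), $\bar\chi_0/\bar\chi_1$ is not $s$-invariant. For $k\neq0$ it is a product of conjugates of $\bar\chi_0/\bar\chi_k$, so the latter is not $s$-invariant either, and $\Ind_L^K(\bar\chi_0/\bar\chi_k)$ is irreducible. Hence $\Ind_{L'}^K1\simeq\Ind_L^K1$, and $L'=L$. This contradicts the third condition.
\end{proof}

\subsection{Tangent spaces with auxiliary ramification}

The following primes are chosen to work for all general points at once.

\begin{prop}\label{TW}
There are an integer $r$ and, for each $N\geq1$, a set $Q_N$ of $r$ primes of $K$ outside $S$, such that:
\begin{enumerate}
\item each $q\in Q_N$ splits completely in $L(\mu_{p^N})$, and $\bar\rho(\Frob_q)$ has distinct eigenvalues;
\item for each general point $\rho$ there is a constant $C$ such that, for each $k\geq1$ and all large enough $N$,
\[
\length\rH^1_\ord(G_{S\cup Q_N},\ad\rho/\varpi^k)\leq(n+1+nr)k+C.
\]
\end{enumerate}
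\end{prop}

\begin{proof}
The image of $\bar\rho$ has order prime to $p$. Replacing $g_0$ by its prime-to-$p$ part, we may assume that $g_0$ fixes $\mu_{p^\infty}$. For a point $\rho$, a cocycle $y:G_S\to\ad\rho(1)$ and $g\in g_0\cN$, put
\[
t_g(y)=\Tr\bigl(y(g)\rho(g)\bigr).
\]
This vanishes on coboundaries.

All these representations and cocycles factor through one topologically finitely generated quotient of $G_S$ \cite{Maz}. Let $\gamma_1,\dots,\gamma_d$ generate it. By the cocycle relation and compactness, $t_g(y)$ is a linear form in the entries of $y(\gamma_1),\dots,y(\gamma_d)$, whose coefficients are specializations of elements of $R_S$ depending only on $g$. Since $R_S$ is Noetherian, there are $g_1,\dots,g_r\in g_0\cN$ such that every $t_g$ is an $R_S$-linear combination of the $t_{g_i}$.

Let $\rho$ be general. We claim that
\begin{equation}\label{inj}
(t_{g_i})_i:\rH^1(G_S,\ad\rho(1))\otimes E\longrightarrow E^r\quad\text{is injective.}
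\end{equation}
Let $y$ be in the kernel. On the subgroup fixing $\mu_{p^\infty}$, the map $\tilde\rho=(1+\epsilon y)\rho$ is a representation over $E[\epsilon]/(\epsilon^2)$. Its trace takes values in $E$ on $g_0\cN$. By (a), the $E$-algebra spanned by $\tilde\rho(\cN)$ surjects onto $M_n(E)$, with kernel $0$ or $\epsilon M_n(E)$. The second case would give $\Tr(\rho(g_0)X)=0$ for every matrix $X$, which is absurd. So this algebra is the graph of a derivation of $M_n(E)$. That derivation is inner, so $y|_\cN$ is a coboundary. Thus $y$ comes from $\rH^1(G_S/\cN,E(1))$. This group vanishes, because a central element acts on $E(1)$ non-trivially. This proves \eqref{inj}.

By Chebotarev's theorem, we can choose sets $Q_N=\{q_{1,N},\dots,q_{r,N}\}$ satisfying (1), with Frobenius elements tending to $g_1,\dots,g_r$ in $G_S$.

Fix $k$ and put $M_k=\ad\rho/\varpi^k$. For large $N$, the dual Selmer group of $\rH^1_\ord(G_{S\cup Q_N},M_k)$ lies in the kernel of
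\[
(t_{g_i})_i:\rH^1(G_S,M_k(1))\to(\cO/\varpi^k)^r.
\]
The source contains $\rH^1(G_S,\ad\rho(1))/\varpi^k$, with quotient $\rH^2(G_S,\ad\rho(1))[\varpi^k]$. So by \eqref{inj} the kernel has length bounded independently of $k$.

Now apply the Greenberg--Wiles formula \cite[8.7.9]{NSW}. Up to bounded errors, its remaining terms contribute the following lengths:
\begin{itemize}
\item at most $k$ for the global invariants;
\item $-n^2k$ at the complex place;
\item $n(n+1)k/2$ at each $v\mid p$, by (H1), (b) and the local Euler characteristic formula;
\item $0$ at the other primes of $S$, by (b);
\item $\length\rH^0(G_q,M_k(1))=nk$ at each $q\in Q_N$, for large $N$.
\end{itemize}
The sum is at most $(n+1+nr)k$.
\end{proof}

\section{Application of class field theory}

\subsection{Units at the auxiliary primes}

Let $\Delta_N$ be the $p$-part of $\prod_w(\cO_L/w)^\times$, where $w$ runs over the primes of $L$ above $Q_N$. It is a product of $nr$ cyclic groups, each of order at least $p^N$.

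\begin{lemma}\label{diamond}\
\begin{enumerate}
\item The sequence $0\to\Delta_N\to\Gamma_{S\cup Q_N}\to\Gamma_S\to0$ is exact.
\item The first map lifts to a homomorphism $\Delta_N\to R_{S\cup Q_N}^\times$. The quotient of $R_{S\cup Q_N}$ by the elements $\delta-1$, $\delta\in\Delta_N$, is $R_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Leopoldt's conjecture for $L$, the group $\cO_L^\times\otimes\Z_p$ injects into the local units at $p$. So (1) follows from class field theory. For $q\in Q_N$, the universal deformation restricted to $G_q$ is a sum of $n$ characters, as in \cite{TW}, because $q$ has norm $1$ modulo $p$ and the residual eigenvalues are distinct. Their restrictions to inertia give (2).
\end{proof}

\subsection{Local units and $p$-units}\label{punits}

In this subsection we are in the setting of Theorem \ref{explicit}, so $p\geq5$. Let $\tilde L$ be the maximal pro-$p$ extension of $L$ unramified outside $p$, and put $\Pi=\Gal(\tilde L/L)$. We may assume that $s$ has order $3$ in $\Gal(\tilde L/K)$. By Leopoldt's conjecture, $\Hom(\Pi,E)$ has dimension $4$ and $\rH^2(\Pi,E)=0$.

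The image of $G_\gp\simeq G_{\Q_p}$ in $\Pi$ is topologically generated by lifts $u$ and $f$ of the Artin symbols of $1+p$ and $p$. The image of $G_\gpb$ is generated by $\bar u=cuc^{-1}$ and $\bar f=cfc^{-1}$.

Let $\tau$ be the permutation matrix with $\tau e_{a+1}=e_a$. Let $\cT$ be the space of continuous homomorphisms $Z:\Pi\to M_3(E)$ such that $Z(sgs^{-1})=\tau Z(g)\tau^{-1}$.

\begin{prop}\label{logs}
There are $c_0,c_1,c_2\in\Q_p$ with the following properties.
\begin{enumerate}
\item The space $\cT$ is isomorphic to the $12$-dimensional space of pairs of matrices $(A,F)$ with $A\tau=\tau A$, in such a way that
\[
Z(u)=A+B,\quad Z(f)=F,\quad Z(\bar u)=A-B,\quad Z(\bar f)=-F,
\]
where $B=c_0F+c_1\tau F\tau^{-1}+c_2\tau^{-1}F\tau$. If $A=0$ and $F$ is diagonal, then $Z$ is diagonal.
\item We have $c_1\neq c_2$. Moreover $c_1\neq-c_2$ if and only if \eqref{star} holds.
\end{enumerate}
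\end{prop}

\begin{proof}
Decompose $\Hom(\Pi,E)$ under $c$. The even part is spanned by the logarithm of the cyclotomic character, which is $s$-invariant, non-zero on $u$, and zero on $f$. Since $L$ is a CM field, global units impose no condition on the odd part (compare \cite{CV} and \cite[Proposition 5.1]{Bet}). Hence $\eta\mapsto(\eta(s^jus^{-j}))_j$ identifies the odd part with $E^3$.

Apply the reciprocity law to $\pi/\bar\pi$ and an odd $\eta$. Conjugate primes contribute equally, so
\[
m\log_p(1+p)\,\eta(f)+\sum_{j}\ell_j\,\eta(s^jus^{-j})=0.
\]
Write $Z=Z^++Z^-$, and put $A=Z^+(u)$, $B=Z^-(u)$, $F=Z(f)$. Then $A$ is any matrix commuting with $\tau$, the matrix $B$ is arbitrary, and
\[
-m\log_p(1+p)\,F=\sum_j\ell_j\,\tau^jB\tau^{-j}.
\]

The divisors of $p$ and of the three $s^{-j}(\pi/\bar\pi)$ are independent. By the Baker--Brumer theorem \cite{Bru}, the $\ell_j$ are therefore linearly independent over $\bar\Q$. So $\ell_0+\ell_1X+\ell_2X^2$ is invertible in $\Q_p[X]/(X^3-1)$. Inverting it gives (1), with $(c_0,c_1,c_2)$ a non-zero multiple of
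\[
(\ell_0^2-\ell_1\ell_2,\ \ell_2^2-\ell_0\ell_1,\ \ell_1^2-\ell_0\ell_2).
\]
The difference of the last two entries is $(\ell_2-\ell_1)(\ell_0+\ell_1+\ell_2)\neq0$. Their sum is $\ell_1^2+\ell_2^2-\ell_0(\ell_1+\ell_2)$.
\end{proof}

\section{Calculation of a second-order obstruction}

This section is linear algebra. Let $c_0,c_1,c_2\in E$, and let $F_0$ be a diagonal $3\times3$ matrix with distinct entries. Let $\cM_{F_0}$ be the functor on Artinian local $E$-algebras of the lifts $(T,A,F,\cF,\bar\cF)$ of $(\tau,0,F_0,\cF_\gp,\cF_\gpb)$, up to strict equivalence, such that:
\begin{itemize}
\item $T^3=1$ and $AT=TA$;
\item $\cF$ is stable under $F$ and $A+B$, and $\bar\cF$ is stable under $F$ and $A-B$, where $B=c_0F+c_1TFT^{-1}+c_2T^{-1}FT$.
\end{itemize}

\begin{prop}\label{model}
Suppose that $c_1\neq\pm c_2$. For a suitable $F_0$, the tangent space of $\cM_{F_0}$ has dimension $5$ and contains a vector which does not lift to $E[x]/(x^3)$.
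\end{prop}

\begin{proof}
Each class has a unique representative of the form
\[
F=\diag(\varphi_0,\varphi_1,\varphi_2),\quad
T=\begin{pmatrix}z_0&1&y_2\\ y_0&z_1&1\\ w&y_1&z_2\end{pmatrix},\quad
A=\alpha_0+\alpha_1T+\alpha_2T^{-1}.
\]
The flags are then $\cF_\gp$ and $\cF_\gpb$, because they are stable under $F$. The remaining conditions are that $T$ has characteristic polynomial $X^3-1$, and that
\begin{gather}
(A+B)_{20}=(A-B)_{01}=0,\label{deg1}\\
A_{21}=B_{21}=(A-B)_{02}=(A+B)_{10}=0.\label{deg2}
\end{gather}

Give weight $1$ to the $y_a$ and $\alpha_1$, and weight $2$ to the $z_a$ and $\alpha_2$. We compute modulo monomials of weight at least $3$. The condition on $T$ becomes $w=1$ and $\sum y_a=\sum z_a=0$. The entries of $T^{-1}$ in positions $(a,a)$, $(a,a+1)$, $(a,a+2)$ are
\[
-y_{a+1},\qquad y_{a+1}y_{a+2}-z_{a+2},\qquad 1.
\]
Put $d_a=\varphi_{a+2}-\varphi_{a+1}$, so that $\sum d_a=0$. Multiplying out gives
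\begin{align*}
A_{a,a+1}&=\alpha_1,\qquad A_{a,a+2}=\alpha_1y_{a+2}+\alpha_2,\\
B_{a,a+1}&=c_1d_ay_{a+2}-c_2d_{a+1}y_{a+1},\\
B_{a,a+2}&=-c_1(d_{a+2}z_a+d_ay_ay_{a+2})+c_2(d_az_{a+2}+d_{a+2}y_{a+1}y_{a+2}).
\end{align*}
So \eqref{deg1} says that $\alpha_1=c_1d_0y_2-c_2d_1y_1$ and $\sum k_ay_a=0$, where
\[
(k_0,k_1,k_2)=(-c_2d_0,\ c_1d_2-c_2d_1,\ c_1d_0).
\]
One solution with $\sum y_a=0$ is $y^*=(k_1-k_2,\ k_2-k_0,\ k_0-k_1)$.

The first equation of \eqref{deg2} is $\alpha_2=-\alpha_1y_1$. The other three, together with $\sum z_a=0$, are then
\begin{equation}\label{system}
\begin{pmatrix}1&1&1\\-c_1d_2&0&c_2d_0\\c_2d_1&-c_1d_0&0\\0&c_2d_2&-c_1d_1\end{pmatrix}
\begin{pmatrix}z_0\\z_1\\z_2\end{pmatrix}=
\begin{pmatrix}0\\r_0\\r_1\\r_2\end{pmatrix},
\end{equation}
where
\begin{align*}
r_0&=\alpha_1(y_2-y_1)+c_1d_0y_0y_2-c_2d_2y_1y_2,\\
r_1&=\alpha_1(y_1-y_0)+c_1d_1y_0y_1-c_2d_0y_0y_2,\\
r_2&=c_1d_2y_1y_2-c_2d_1y_0y_1.
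\end{align*}
Let $\Theta(d)$ be the determinant of the augmented matrix of \eqref{system} at $y=y^*$. It is a polynomial on the plane $\sum d_a=0$. Put $\nu=c_1^2-c_2^2\neq0$.
\begin{itemize}
\item At $d=(1,0,-1)$ we have $y^*=(-2c_1,\,c_1+c_2,\,c_1-c_2)$, $r_1=3c_1\nu$ and $r_2=-c_1\nu$. So $\Theta=\pm(c_1-c_2)\,\nu\,c_1(c_1+3c_2)$.
\item At $d=(1,-1,0)$ we have $y^*=(c_2-c_1,\,c_1+c_2,\,-2c_2)$, $r_0=3c_2\nu$ and $r_2=-c_2\nu$. So $\Theta=\pm(c_1-c_2)\,\nu\,c_2(3c_1+c_2)$.
\end{itemize}
These two values cannot both vanish, since $c_1(c_1+3c_2)-c_2(3c_1+c_2)=\nu$. Hence $\Theta$ is not the zero polynomial, and we can choose $F_0$ with $d_0d_1d_2\,\Theta(d)\neq0$.

For this $F_0$ we have $y^*\neq0$, and the matrix in \eqref{system} has rank $3$. A tangent vector therefore has $z=0$, $\alpha_2=0$ and $y\in Ey^*$, while $\alpha_0$ and the $\varphi_a$ vary freely. The tangent space has dimension $5$.

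Take the tangent vector with $y=xy^*$ and with $\alpha_0$ and the $\varphi_a$ constant. On a lift to $E[x]/(x^3)$, all monomials of weight at least $3$ would vanish. The coefficient of $x^2$ in $z$ would then solve \eqref{system} at $y=y^*$. This contradicts $\Theta(d)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Corollary \ref{rank}, Theorem \ref{main} and Corollary \ref{selmer} follow once we find an induced family of level $S\cup Q_N$ which is an irreducible component of $\Spec R_{S\cup Q_N}$.

\subsection{A semicontinuity lemma}

Let $P=\cO[[X_1,\dots,X_g]]$, with maximal ideal $\gm$. We say that ideals $I_N$ \emph{converge} to $I$ if, for each $k$, we have $I_N+\gm^k=I+\gm^k$ for all large $N$.

\begin{lemma}\label{semicont}
Suppose that $I_N\to I$. Let $z_N$ be $\cO$-points of $P/I_N$ converging to a point $z$ of $P/I$. For large $N$, the dimension of $(P/I_N)[1/p]$ at $z_N$ is at most that of $(P/I)[1/p]$ at $z$.
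\end{lemma}

\begin{proof}
After translations, we may assume that all the points are the origin. Let $h=(h_1,\dots,h_d)\subset(X)$ be a system of parameters of $(P/I)[1/p]$ at the origin. There are integers $b,k\geq1$ with
\[
\varpi^b(X)^k\subset I+(h)+(X)^{k+1}.
\]
Put $e=b+(b+1)k$. For large $N$ and each monomial $X^\alpha$ of degree $k$, the ideal $I_N+(h)$ contains an element of $\varpi^bX^\alpha+(X)^{k+1}+\gm^{e+1}$. After the substitution $X=\varpi^{b+1}Y$, this element lies in $\varpi^e(Y^\alpha+\varpi\cO\langle Y\rangle)$. Hence the quotient of the Tate algebra $E\langle Y\rangle$ by $I_N+(h)$ is finite-dimensional. So $(P/I_N)[1/p]$ has dimension at most $d$ at the origin.
\end{proof}

\subsection{Passage to the limit}

Write $R_N=R_{S\cup Q_N}$ and $\Gamma_N=\Gamma_{S\cup Q_N}$. Since $\#Q_N$ is fixed, these need a bounded number of generators. Choose presentations $R_N=P/J_N$ and $\Gamma_N=\Z_p^{g'}/H_N$, with $P$ and $g'$ independent of $N$. Choose also lifts $\delta_{1,N},\dots,\delta_{nr,N}\in P$ of generators of $\Delta_N$, and lifts $P\to\cO[[\Z_p^{g'}]]$ of the maps $R_N\to\cO[[\Gamma_N]]$.

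By a diagonal argument, we pass to a subsequence along which all these data converge, together with the maps $P\to R_S$ and $\Z_p^{g'}\to\Gamma_S$. By Lemma \ref{diamond}, the limit consists of a surjection
\[
R_\infty=P/J_\infty\longrightarrow\cO[[\Gamma_\infty]]
\]
and of elements $\delta_1,\dots,\delta_{nr}\in R_\infty$ which map into $\Gamma_\infty$, with compatible identifications
\[
R_\infty/(\delta_i-1)_i=R_S,\qquad\Gamma_\infty/\langle\delta_i\rangle_i=\Gamma_S.
\]
By Lemma \ref{diamond}(1), the order of $\Gamma_N/p^k$ for $N\geq k$ is at least a fixed positive constant times $p^{(n+1+nr)k}$. So $\Gamma_\infty$ has rank $n+1+nr$.

Let $\cC_\infty\subset\Spec R_\infty$ and $\cC\subset\Spec R_S$ be the closed subsets defined by the maximal torsion-free quotients of $\Gamma_\infty$ and $\Gamma_S$. They are irreducible, of dimensions $n+2+nr$ and $n+2$, and $\cC\subset\cC_\infty$.

\begin{prop}\label{component}
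The set $\cC_\infty$ is an irreducible component of $\Spec R_\infty$.
\end{prop}

\begin{proof}
Otherwise it lies in an irreducible closed subset $D_\infty$ of dimension at least $n+3+nr$. Let $D$ be an irreducible component of $D_\infty\cap\Spec R_S$ containing $\cC$. This intersection is cut out by $nr$ equations, so $\dim D\geq n+3$. By Lemma \ref{general}, $D$ contains a general point $\rho$.

Let $\ga_\infty\subset R_\infty$ and $\ga_N\subset R_N$ be the kernels of this point. For each $k$ and all large $N$, the rings $R_\infty/(\ga_\infty^2,\varpi^k)$ and $R_N/(\ga_N^2,\varpi^k)$ are the same quotient of $P/\gm^{k+1}$. By \eqref{tangent} and Proposition \ref{TW}, the $\cO$-module $\ga_\infty/\ga_\infty^2$ has rank at most $n+1+nr$. But $\rho\in D_\infty$, so $R_\infty[1/p]$ has dimension at least $n+2+nr$ at $\rho$. This is a contradiction.
\end{proof}

\subsection{Return to finite level}

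By Proposition \ref{component}, some character $\psi$ of $\Gamma_\infty$ of finite order defines a point $z\in\cC_\infty$ lying on no other component of $\Spec R_\infty$. Extend scalars so that $\psi$ has values in $\cO$. Since $\Gamma_\infty/\langle\delta_i\rangle_i$ has rank $n+1$, the ring $R_\infty[1/p]/(\delta_i-\psi(\delta_i))_i$ has dimension $n+1$ at $z$.

For large $N$, the character $\psi$ factors through $\Gamma_N$. It then defines points $z_N$ of $R_N$ which converge to $z$ and send $\delta_{i,N}$ to $\psi(\delta_i)$. Apply Lemma \ref{semicont} to the ideals $J_N+(\delta_{i,N}-\psi(\delta_i))_i$. It shows that $R_N[1/p]/(\delta_{i,N}-\psi(\delta_i))_i$ has dimension at most $n+1$ at $z_N$, for large $N$.

Each $\delta_{i,N}$ has finite order in $R_N^\times$, so $\delta_{i,N}-\psi(\delta_i)$ is already zero in the local ring of $R_N[1/p]$ at $z_N$. That local ring therefore has dimension at most $n+1$. Hence the induced family through $z_N$ is an irreducible component of $\Spec R_N$. This proves Theorem \ref{main} and Corollary \ref{selmer}. \qed

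\section{Proof of Theorem \ref{explicit}}

We keep the notation of \S\ref{punits}.

\subsection{Reduction to one character}

Consider triples $(\rho,\cF,\bar\cF)$ in which:
\begin{itemize}
\item $\rho:\Pi\to\GL_3$ is a representation with $\rho(sgs^{-1})=\tau\rho(g)\tau^{-1}$;
\item $\cF$ is a flag whose line is spanned by $e_0$, and which is stable under $\rho(u)$ and $\rho(f)$;
\item $\bar\cF$ is a flag which is stable under $\rho(\bar u)$ and $\rho(\bar f)$.
\end{itemize}
Let $\mathbf R$ be the complete Noetherian local $\Z_p$-algebra representing the triples which lift $(1,\cF_\gp,\cF_\gpb)$ over $\mathbb{F}_p$. The diagonal triples give a surjection $\mathbf R\to\Z_p[[\Gamma]]$. Let $I$ be its kernel.

A deformation classified by $\cR_\chi$ has pro-$p$ image on $G_L$, so it factors through $\Gal(\tilde L/K)$. It has a basis, unique up to a scalar, in which $s$ acts by $\tau$ and $e_0$ spans the line of the flag at $\gp$. Hence $\cR_\chi$ is the completion of $\mathbf R\otimes E$ at $\chi$ \cite[2.3.3 and 2.3.5]{Ki2}.

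By the description of $\Hom(\Pi,E)$ in \S\ref{punits}, the $\chi_a$ are pairwise distinct on $G_\gp$ and $G_\gpb$ for $\chi$ in a non-empty Zariski open set. For such $\chi$ the representation $\rho_\chi$ is absolutely irreducible. When $\chi$ also has finite order, the classes of Proposition \ref{excess} are automatically unramified outside $p$. As in Corollary \ref{rank}, we get
\begin{equation}\label{conormal}
\operatorname{rank}_{\Z_p[[\Gamma]]}I/I^2\geq1.
\end{equation}

\begin{lemma}\label{one}
Suppose that, for one $\chi$, the ring $\cR_\chi$ is the quotient of a power series ring in five variables by a series $h$ of order at most $2$. Then $\cR_\chi\simeq E[[t_1,\dots,t_4,x]]/(x^2)$ for all $\chi$ in a non-empty Zariski open set.
\end{lemma}

\begin{proof}
At the given $\chi$, the ring $\cR_\chi/I\cR_\chi$ is regular of dimension $4$. So we can choose variables $t_1,\dots,t_4,x$ such that $I\cR_\chi=(x)$ and $h=xh'$. The completion of $I/I^2$ at $\chi$ is $E[[t]]/(h'(t,0))$. By \eqref{conormal}, $x$ divides $h'$. Hence $h$ is $x^2$ times a unit.

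It follows that $I/I^2$ has rank $1$ and that $I^2/I^3$ is torsion. On a non-empty open set, the first module is invertible and the second is zero. At any $\chi$ in this set, $\cR_\chi$ is a square-zero extension of $E[[t_1,\dots,t_4]]$ by a free module of rank one. Such an extension splits.
\end{proof}

\subsection{Degeneration to the trivial character}

Assume \eqref{star}. By Propositions \ref{logs} and \ref{model}, we can choose $F_0$ as in Proposition \ref{model}. The element $Z_0\in\cT$ attached to the pair $(0,F_0)$ is diagonal. It has the form $Z_0(g)=\diag(\eta(s^ags^{-a}))_a$ with $\eta\in\Hom(\Gamma,E)$. For small $\lambda\in E$, put $\chi^{(\lambda)}=\exp(\lambda\eta)$.

Consider the rigid space of the representations $\rho$ as above, without flags. Since $\rH^2(\Pi,E)=0$ and $s$ has finite order, this space is smooth at $\rho=1$, with tangent space $\cT$. A neighbourhood of $1$ therefore has an analytic parametrization $Z\mapsto\rho_Z$ by a neighbourhood of $0$ in $\cT$, with
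\[
\rho_Z(g)=1+Z(g)+O(Z^2).
\]
The representation $\rho_{\chi^{(\lambda)}}|_\Pi$ has parameter $\lambda Z_\lambda$, where $Z_\lambda$ is analytic in $\lambda$ and takes the value $Z_0$ at $\lambda=0$.

The matrices $\lambda^{-1}(\rho_{\lambda Z}(g)-1)$ are analytic in $(\lambda,Z)$ near $(0,Z_0)$, and equal $Z(g)$ at $\lambda=0$. Require that those for $g=u,f$ preserve $\cF$, and that those for $g=\bar u,\bar f$ preserve $\bar\cF$. This gives $12$ equations depending analytically on $\lambda$. There are $16$ unknowns: $12$ for $Z$, one for $\cF$, and three for $\bar\cF$. The point $(Z_\lambda,\cF_\gp,\cF_\gpb)$ is a solution.

For $\lambda\neq0$, the completed local ring of the solution space at this point is $\cR_{\chi^{(\lambda)}}$. For $\lambda=0$ it represents $\cM_{F_0}$, by Proposition \ref{logs}. Indeed, each class in $\cM_{F_0}$ has a unique representative in which $T=\tau$ and $e_0$ spans the line of $\cF$.

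By Proposition \ref{model}, the Jacobian matrix has rank $11$ at $\lambda=0$. The implicit function theorem eliminates $11$ equations and $11$ unknowns, for all small $\lambda$. There remains one power series $h_\lambda$ in five variables centred at our solution, whose coefficients are continuous in $\lambda$. Since some tangent vector of $\cM_{F_0}$ does not lift to $E[x]/(x^3)$, the quadratic part of $h_0$ is non-zero. The same then holds for $h_\lambda$ when $\lambda\neq0$ is small. Lemma \ref{one} now gives the first assertion of Theorem \ref{explicit}.

\subsection{The case $L=\Q(\mu_9)$, $p=19$}

Let $\zeta\in L\subset\Q_{19}$ be the primitive ninth root of unity congruent to $-2$ modulo $19$. Then $\zeta\equiv1689\pmod{19^3}$. The element $2+\zeta$ has norm $57$, so we can take $\pi=(2+\zeta)/(1-\zeta)$. Up to a root of unity, $\pi/\bar\pi=(2+\zeta)/(2+\zeta^{-1})$.

Put $b_1=(2+\zeta)/19$, and $b_k=2+\zeta^k$ for $k\neq1$. One finds:
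\[
\begin{array}{c|cccccc}
k&1&8&4&5&7&2\\\hline
b_k\bmod19^2&89&30&56&236&64&101\\
\tfrac1{19}\log_{19}b_k\bmod19&13&5&16&2&1&2
\end{array}
\]
The group $\Gal(L/K)$ acts through the exponents $1,4,7$. So, up to exchanging $\ell_1$ and $\ell_2$,
\[
(\ell_0,\ell_1,\ell_2)/19\equiv(8,-5,-1)\pmod{19}.
\]
Therefore
\[
19^{-2}\bigl(\ell_1^2+\ell_2^2-\ell_0(\ell_1+\ell_2)\bigr)\equiv74\not\equiv0\pmod{19},
\]
and \eqref{star} holds. \qed

\end{document}
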